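# Variance, commutative subalgebras and the Jordan structure of C\*-algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the order "smaller variance in every state" determines the Jordan structure of every unital C\*-algebra without type I₂ ideals, and that the poset of commutative subalgebras does too. Without this hypothesis, neither poset determines the Jordan structure. This answers a question asked by Döring and Harding in 2010. The case of $B(H)$ removes the continuity and separability assumptions from a theorem of Gehér and Miheisi. The main tool is a local Gleason theorem that needs no projections.

## 1. Introduction

Throughout, $A$ and $B$ are unital C\*-algebras. A *Jordan isomorphism* is a linear bijection $A_{sa}\to B_{sa}$ that preserves squares, or its complexification. We ask when nonlinear information about observables determines their Jordan structure, and in particular the sums of noncommuting observables.

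### Known results

**The variance order.** For $a,b\in A_{sa}$, write $b\preceq a$ if $\omega(b^2)-\omega(b)^2\le\omega(a^2)-\omega(a)^2$ for all states $\omega$. Gehér and Miheisi [10] proved that for operators on a Hilbert space this inequality holds at all vector states if and only if $b$ is a 1-Lipschitz function of $a$; see also the earlier work of Magajna [16]. In the universal representation, this gives
$$b\preceq a\iff b=f(a)\text{ for a 1-Lipschitz }f:\operatorname{sp}(a)\to\mathbb R. \tag{1}$$
Thus $\preceq$ partially orders the set $\mathcal V(A)$ of classes $[a]=\{\pm a+t:t\in\mathbb R\}$. Gehér and Miheisi described the automorphisms of this order on $B(H)$, for separable $H$ of dimension at least 3. In infinite dimensions they assumed continuity.

**Commutative subalgebras.** Let $\mathcal C(A)$ be the poset of commutative C\*-subalgebras containing $1$. Using Dye's theorem [8], Döring and Harding [7] showed that the abelian von Neumann subalgebras determine the Jordan structure of a von Neumann algebra without type I₂ summand. They asked whether the Jordan structure of a C\*-algebra is determined by its poset of abelian C\*-subalgebras [7, §4].

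Hamhalter proved the following ([12]; see also [15, §4]).

> **(H)** Every order isomorphism $\mathcal C(A)\to\mathcal C(B)$ is induced by a *quasi-Jordan isomorphism*, that is, a bijection $A_{sa}\to B_{sa}$ which is linear and preserves squares on each commutative subalgebra. This map is unique unless $A\cong\mathbb C^2$ or $A\cong M_2$.

The remaining problem is whether this map is linear. Hamhalter [13] proved that it is for AW\*-algebras without type I₂ summand. The results for general C\*-algebras that I know need extra input, such as uniform weak continuity [4] or a correspondence between closed projections in the biduals [6].

The usual route to linearity, due to Bunce and Wright [3], is to show that all quasi-states are linear. For C\*-algebras this is false. Aarnes [1] found nonlinear quasi-states on commutative algebras. The recent counterexample to Kaplansky's quasitrace conjecture [17] gives them on an algebra with no finite-dimensional representations.

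### New results

A *type I₂ ideal* is a nonzero closed ideal all of whose irreducible representations have dimension 2. A *calculus isomorphism* is a bijection $\Phi:A_{sa}\to B_{sa}$ such that $\Phi(f(a))=f(\Phi(a))$ for all $a$ and all Lipschitz $f:\mathbb R\to\mathbb R$. We do not assume that $\Phi$ is continuous, or even additive on commuting pairs.

**Theorem A.** *The following are equivalent, where $B$ ranges over all unital C\*-algebras.*

1. *$A$ has no type I₂ ideal.*
2. *Every calculus isomorphism $A_{sa}\to B_{sa}$ is a Jordan isomorphism.*
3. *Every order isomorphism $\mathcal C(A)\to\mathcal C(B)$ is induced by a Jordan isomorphism.*

*If $A\not\cong\mathbb C^2$, they are also equivalent to:*

4. *Every order isomorphism $\mathcal V(A)\to\mathcal V(B)$ has the form $[a]\mapsto[\alpha J(a)]$, with $\alpha>0$ and $J$ a Jordan isomorphism.*

**Theorem B.** *There are continuum many unital C\*-algebras, no two Jordan isomorphic, whose posets $\mathcal C$ are all isomorphic and whose posets $\mathcal V$ are all isomorphic.*

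So the answer to the Döring–Harding question is yes in the absence of type I₂ ideals, and no in general. The algebras in Theorem B are nonseparable, and I do not decide whether separable examples exist.

**Corollary C.** *Let $A\not\cong M_2$ be prime, for example simple. If $\mathcal C(A)\cong\mathcal C(B)$ or $\mathcal V(A)\cong\mathcal V(B)$, then $B$ is \*-isomorphic to $A$ or $A^{op}$. For any Hilbert space $H$ of dimension at least 3, every automorphism of $\mathcal V(B(H))$ is $[a]\mapsto[\alpha UaU^*]$, with $\alpha>0$ and $U$ unitary or antiunitary.*

This covers projectionless algebras such as $C^*_r(F_2)$ and the Jiang–Su algebra. Standard facts about C\*-algebras used below can be found in [18].

## 2. A local Gleason theorem

An *effect* is an element $a$ with $0\le a\le1$. By a *quasi-state* we mean a function $\nu:A_{sa}\to\mathbb R$ such that, for each $a$, there is a probability measure $\nu_a$ on $\operatorname{sp}(a)$ with $\nu(f(a))=\int f\,d\nu_a$ for all Lipschitz $f$. We use two properties.

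* **(Q1)** $\nu$ is additive on finite families of pairwise orthogonal positive elements. Indeed, if $a,b\ge0$ and $ab=0$, then $a$, $b$ and $a+b$ are Lipschitz functions of $a-b$.
* **(Q2)** If $a,k$ are effects and $ka=a$, then $\nu(a)\le\nu(k)$. This follows from (Q1) applied to the effect $a+(1-k)$.

An effect $h$ *exposes* a state $\psi$ if $\psi$ is the only state with $\psi(h)=1$. Such a state is pure. Conversely, every pure state $\psi$ of a separable algebra is exposed. To see this, let $(x_n)_{n\ge1}$ be dense in the unit ball of $L=\{x:\psi(x^*x)=0\}$, put $h=1-\sum2^{-n}x_n^*x_n$, and recall that $\ker\psi=L+L^*$.

**Theorem 2.1.** *Let $h$ expose $\psi$, and let $(\pi,H,\xi)$ be the GNS representation of $\psi$. Suppose that $\dim H\ge3$ or that $h$ is central. Then every quasi-state $\nu$ with $\nu(h)=1$ equals $\psi$ on $A_{sa}$.*

The proof localizes at $\psi$, in the spirit of excision [2]. Since $\nu$ is not known to be continuous, we need exact relations in place of approximate ones.

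Write $x\eta$ for $\pi(x)\eta$. Let $e_n=f_n(h)$, where $f_n$ is $0$ up to $1-2^{-n}$, is $1$ from $1-2^{-n-1}$ on, and is affine in between. Then
$$e_me_n=e_n\quad(n>m),\qquad e_n\xi=\xi,\qquad \nu(e_n)=\nu(e_n^2)=1.$$
Every unit vector fixed by $h$ induces $\psi$, and so is a multiple of $\xi$. Hence $\pi(e_n)$ converges strongly to the projection onto $\mathbb C\xi$.

Write $x\equiv y$ if $e_n(x-y)e_n=0$ for some $n$, and hence for all large $n$. This relation respects linear combinations and adjoints, and it implies $\psi(x)=\psi(y)$. Note that $e_m^2\equiv1$.

**Lemma 2.2.**

**(a)** *If $a\ge0$ and $\psi(a)>\delta>0$, there is $T\in A$ with $T\ge a$, $T\ge\delta$, and $Te_n=ae_n$ for large $n$.*

**(b)** *If $\|x\xi\|^2>\delta>0$, there is an effect $p\in xAx^*$ with $p\le\delta^{-1}xx^*$ and $pxe_n=xe_n$ for large $n$.*

**(c)** *If $x\xi\ne0$, there are $s\in A$ and $m$ with $(xs)^*(xs)=e_m^2$. If $x^*x\xi=\xi$, we can also arrange $s\xi=\xi$.*

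**(d)** *Let $\dim H\ge3$. Let $(x_i)$ be one or two elements with $x_i\xi\ne0$, and with $x_1^*x_2\equiv0$ if there are two. Then there are $w\in A$ and $m$ with $w^*w=e_m^2$ and $w^*x_ie_n=0$ for all $i$ and large $n$.*

*Proof.* (a) We claim that $T=a+m(1-e_m)$ works for some $m$. Otherwise there are states $\omega_m$ with $\omega_m(a+m(1-e_m))<\delta$. Then $\omega_m(e_m)\to1$, so $\omega_m(h)\to1$. Every weak\* cluster point of $(\omega_m)$ is therefore $\psi$. This gives $\psi(a)\le\delta$, a contradiction.

(b) Apply (a) to $x^*x$ and put $p=xT^{-1}x^*$. It is an effect because $T\ge x^*x$, and $pxe_n=xT^{-1}Te_n=xe_n$ for large $n$.

(c) By (a) there are $e=e_m$ and $\delta>0$ with $b:=ex^*xe\ge\delta e^2$. Hence
$$\|eye\|\le\delta^{-1}\|b^{1/2}yb^{1/2}\|\qquad(y\in A).$$
Since $b(b+\varepsilon)^{-1/2}$ converges in norm as $\varepsilon\downarrow0$, so does $s_\varepsilon=e(b+\varepsilon)^{-1/2}e$. Moreover,
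$$e^2-s_\varepsilon x^*xs_\varepsilon=\varepsilon\, e(b+\varepsilon)^{-1}e$$
has norm at most $\varepsilon/\delta$. Take $s=\lim s_\varepsilon$. If $x^*x\xi=\xi$, then $b\xi=\xi$, so $s\xi=\xi$.

(d) Choose a unit vector $\eta$ orthogonal to the vectors $x_i\xi$, and choose $0<\delta<\min_i\|x_i\xi\|^2$. Since $x_i^*\eta\perp\xi$, we have $e_lx_i^*\eta\to0$. Fix $l$ so large that the elements $y_i=x_ie_l$ satisfy $\sum_i\|y_i^*\eta\|^2<\delta$ and $y_i^*y_j=0$ for $i\ne j$.

Let $p_i$ be given by (b) for $y_i$, and put $q=1-\sum_ip_i$. Then $qx_ie_n=0$ for large $n$, and $\langle q\eta,\eta\rangle>0$. Since $\xi$ is cyclic, there is $z\in A$ with $qz\xi\ne0$. Apply (c) to $qz$ and put $w=qzs$. ∎

Call $(v_i)$ a *frame* if $v_i^*v_j\equiv\delta_{ij}$. The vectors $v_i\xi$ are then orthonormal. If $\dim H\ge3$, part (d) extends any frame of length one or two to a frame $(v_1,v_2,v_3)$. Given such a frame, fix a large $n$ and put
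$$u_\zeta=\sum_i\zeta_iv_ie_n,\qquad P_\zeta=u_\zeta u_\zeta^*\qquad(\zeta\in\mathbb R^3,\ |\zeta|=1).$$
Then $u_\zeta^*u_{\zeta'}=\langle\zeta,\zeta'\rangle e_n^2$. As $\zeta$ runs through an orthonormal basis, the $P_\zeta$ are therefore orthogonal effects. Their sum $\sum_i v_ie_n^2v_i^*$ does not depend on the basis.

Gleason's theorem [11] says that a nonnegative function on the unit sphere of $\mathbb R^3$ with the same sum over every orthonormal basis is a quadratic form. By (Q1), there is thus a matrix $D$ with
$$\nu(P_\zeta)=\langle D\zeta,\zeta\rangle,\qquad D\ge0,\qquad \operatorname{tr}D\le1. \tag{2}$$

*Proof of Theorem 2.1.* In Steps 1–4 we assume $\dim H\ge3$.

**Step 1.** *Suppose $v^*v\equiv1$ and $v\equiv c$ for a scalar $0<c<1$. If $k$ is an effect with $kv=v$, then $\nu(k)\ge c^2$.*

The elements $v_1=1$ and $v_2=(v-c)/\sqrt{1-c^2}$ form a frame. Extend it to length three. Since $P_{(1,0,0)}=e_n^2$, formula (2) forces $D=\operatorname{diag}(1,0,0)$. For $\zeta=(c,\sqrt{1-c^2},0)$ we have $P_\zeta=ve_n^2v^*$. Now (Q2) gives $\nu(k)\ge\nu(P_\zeta)=c^2$.

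**Step 2.** *If $g,k$ are effects with $kg=g$ and $\psi(k)<1$, then $\nu(k)\ge\psi(g)$.*

We use an algebraic form of the descent along great circles found in elementary proofs of Gleason's theorem [5]. Let $c>0$ satisfy $c^2<\psi(g)$. Take $T$ from Lemma 2.2(a) for $g$ and $\delta=c^2$, and put $y=cgT^{-1}$. Since $g^2\le g\le T$,
$$ky=y,\qquad y^*y\le c^2T^{-1}\le1,\qquad e_ny=ce_n\ \text{ for large }n.$$
Also $(y-c)\xi\ne0$, since otherwise $k\xi=\xi$. Lemma 2.2(d), applied to $1$ and $y-c$, gives $w$, $m$ and $l$ with
$$w^*w=e_m^2,\qquad w^*e_l=0,\qquad w^*ye_l=0.$$

As $\psi(y)=c\neq0$, we can apply Lemma 2.2(b) to $ye_l$. The resulting effect $p$ satisfies $kp=p$ and $pw=0$, so $k'=p+ww^*$ is an effect. Since $ww^*$ is orthogonal to $e_l$, we have $\nu(ww^*)=0$. Hence
$$\nu(k')=\nu(p)\le\nu(k).$$

For large $n>l,m$, put
$$r=\big(e_n(1-y^*y)e_n\big)^{1/2},\qquad v=ye_n+wr.$$
Using $e_mr=r$, we obtain
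$$v^*v=e_ny^*ye_n+r^2=e_n^2,\qquad e_nv=ce_n^2,\qquad k'v=v.$$
Step 1 gives $c^2\le\nu(k')\le\nu(k)$. Let $c^2\uparrow\psi(g)$.

**Step 3.** *If $a\in A_{sa}$ and $\xi$ is not an eigenvector of $a$, then $\nu(a)=\psi(a)$.*

Let $\psi_a$ be the distribution of $a$ in the state $\psi$, and let $F\subset\mathbb R$ be closed with $\psi_a(F)<1$. Choose Lipschitz functions $g,k:\mathbb R\to[0,1]$ such that $g=1$ on $F$, $kg=g$, and $k$ vanishes outside a small neighbourhood of $F$. Step 2 applies to $g(a)$ and $k(a)$. Shrinking the neighbourhood gives $\nu_a(F)\ge\psi_a(F)$.

Since $\psi_a$ is not a point mass, every Borel set splits into two sets of $\psi_a$-measure less than $1$. Inner regularity gives $\nu_a\ge\psi_a$. Both are probability measures, so they are equal.

**Step 4.** *If $a\in A_{sa}$ and $a\xi=t\xi$, then $\nu(a)=t$.*

Let $g,k$ be effects with $kg=g$, given by Lipschitz functions of $a$ that equal $1$ at $t$. It suffices to prove $\nu(k)=1$ for all such pairs, since then $\nu_a$ is the point mass at $t$.

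Lemma 2.2(c) gives $v_1=gs$ with $v_1^*v_1\equiv1$ and $v_1\xi=\xi$. Extend $v_1$ to a frame of length three. Then $u_\zeta^*\xi=u_\zeta^*u_{(1,0,0)}\xi=\zeta_1\xi$, so
$$P_\zeta\xi=\zeta_1\sum_i\zeta_iv_i\xi.$$
If $0<|\zeta_1|<1$, then $\xi$ is not an eigenvector of $P_\zeta$, and Step 3 gives $\nu(P_\zeta)=\zeta_1^2$. By (2), $\nu(P_\zeta)$ is continuous in $\zeta$, so $\nu(P_{(1,0,0)})=1$. Since $kv_1=v_1$, (Q2) gives $\nu(k)=1$.

**The central case.** If $h$ is central, then $\pi(h)=1$, so $H=\mathbb C\xi$. Given $a$, take $g,k$ as in Step 4, and take $T$ from Lemma 2.2(a) for $g$. For large $n$,
$$e_n=e_ngT^{-1}=gT^{-1}e_n.$$
Thus $ke_n=e_n$, and again $\nu(k)=1$. ∎

## 3. Calculus isomorphisms are linear

*Proof of Theorem A, 1⇒2.* Let $\Phi$ be a calculus isomorphism. It is homogeneous and preserves squares. It also preserves spectra, because $f(a)=0$ if and only if $f(\Phi(a))=0$. We must show that it is additive.

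Given $a_1,a_2\in A_{sa}$, surjectivity provides $a_3$ with $\Phi(a_3)=\Phi(a_1)+\Phi(a_2)$. Suppose that $r=a_1+a_2-a_3\ne0$. We will find a unital C\*-subalgebra $A_0$ containing the $a_i$, together with $\psi$ and $h$ as in Theorem 2.1 for $A_0$, such that $\psi(r)\ne0$.

This suffices. Since $1\in\operatorname{sp}\Phi(h)$, some state $\omega$ of $B$ has $\omega(\Phi(h))=1$. Then $\omega\circ\Phi$ is a quasi-state on $A_0$, and it equals $\psi$ by Theorem 2.1. Hence
$$\psi(r)=\omega\big(\Phi(a_1)+\Phi(a_2)-\Phi(a_3)\big)=0,$$
a contradiction.

Let $I$ be the intersection of the kernels of all irreducible representations of $A$ of dimension at least 3, with $I=A$ if there are none.

*Case $r\notin I$.* Choose such a representation $\pi$ and a unit vector $\xi$ with $\langle\pi(r)\xi,\xi\rangle\ne0$. Let $H_1$ be a three-dimensional subspace containing $\xi$. We construct increasing separable subspaces $H_n$ and increasing separable unital subalgebras $A_n$ containing the $a_i$.

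Given $H_n$, fix a countable dense subset of its unit sphere. By Kadison's transitivity theorem, we can choose $A_n$ to contain unitaries carrying each of these vectors to each other one. Put $H_{n+1}=\overline{\operatorname{span}}\,\pi(A_n)H_n$.

The separable algebra $A_0=\overline{\bigcup A_n}$ acts irreducibly on $\overline{\bigcup H_n}$. So $\xi$ defines a pure state $\psi$ of $A_0$ whose GNS space has dimension at least 3. By separability, $\psi$ is exposed.

*Case $r\in I$.* Let $I_0$ be the intersection of $I$ with the kernels of all characters of $A$. Irreducible representations of $I_0$ extend to $A$, so they all have dimension 2. By hypothesis $I_0=0$. For $x\in I$ and $a\in A$ we have $xa-ax\in I_0$, so $I$ is central.

Let $A_0=C^*(1,a_1,a_2,a_3)$. Choose a pure state $\psi$ of $A_0$ with $\psi(r)\ne0$, and an effect $h_0$ exposing it. Choose a continuous $f:\mathbb R\to[0,1]$ with $f(0)=0$ and $f(\psi(r))=1$. Then $h=f(r)h_0$ lies in $I$, so it is central. It exposes $\psi$, because $0\le h\le h_0$ and $\psi(h)=1$. ∎

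*Proof of 2⇒3.* The map given by (H) restricts to a \*-isomorphism from each member of $\mathcal C(A)$ onto a member of $\mathcal C(B)$. It is therefore a calculus isomorphism. ∎

## 4. The variance order determines the functional calculus

**Theorem 4.1.** *Let $A\not\cong\mathbb C^2,M_2$, and let $\Psi:\mathcal V(A)\to\mathcal V(B)$ be an order isomorphism. Then there are $\alpha>0$ and a calculus isomorphism $\Phi$ with $\Psi[a]=[\alpha\Phi(a)]$ for all $a$.*

*Proof.* The case $A=\mathbb C$ is trivial, so we exclude it. The scalars form the least class, which $\Psi$ preserves.

For nonscalar $a$, put $K=\operatorname{sp}(a)$, $k_-=\min K$ and $k_+=\max K$. The *gaps* are the components of $[k_-,k_+]\setminus K$. We extend functions on $K$ affinely across the gaps, and write $f$ for $[f(a)]$ when $a$ is fixed.

By (1), the classes below $[a]$ are given by the 1-Lipschitz functions on $K$. We have $f\preceq g$ if and only if $d_f\le d_g$, where $d_f(x,y)=|f(x)-f(y)|$ on $K\times K$. For nondecreasing $m$,
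$$f\preceq m\iff m\pm f\text{ are nondecreasing}\iff |f'|\le m'\text{ a.e.} \tag{3}$$
Write $b\trianglelefteq a$ if $b$ is a monotone 1-Lipschitz function of $a$. This is a relation between classes.

**Step 1.** *$\Psi$ preserves $\trianglelefteq$ in both directions.*

We show that a 1-Lipschitz $f$ is monotone if and only if the order interval from $f$ to $\mathrm{id}$ has a maximal chain without jumps. A jump is a pair of distinct members of the chain with no member between them.

The functions $d_g$, for $g$ 1-Lipschitz, form a compact subset of $C(K\times K)$. Fix a dense sequence $(x_i)$ in $K$. The functional $\kappa(d)=\sum_{i,j}2^{-i-j}d(x_i,x_j)$ is continuous and strictly increasing.

If $f$ is nondecreasing, the functions $(1-t)f+t\,\mathrm{id}$, $0\le t\le1$, form a chain without jumps. On it $\kappa$ takes every value in $[\kappa(d_f),\kappa(d_{\mathrm{id}})]$, so the chain is maximal.

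Conversely, a maximal chain is closed, so $\kappa$ identifies it with a compact subset of $\mathbb R$. If there are no jumps, this subset is an interval. We obtain a continuous increasing path $d_t$ from $d_f$ to $d_{\mathrm{id}}$.

Let $x<y<z$ in $K$, and suppose that $d_f(x,y)$ and $d_f(y,z)$ are positive. For every $t$, the number $d_t(x,z)$ is either the sum or the absolute difference of the positive numbers $d_t(x,y)$ and $d_t(y,z)$. It is the sum at the end of the path, so by continuity it is always the sum. Thus $f(y)$ lies between $f(x)$ and $f(z)$. This also holds when $d_f(x,y)$ or $d_f(y,z)$ vanishes, so $f$ is monotone.

**Step 2.** *Put $\tau_{x,y}(t)=\min(\max(t,x),y)$. For each nonscalar $a$ there are a representative $\hat a$ of $\Psi[a]$ and an increasing homeomorphism $\theta=\theta_a:K\to\operatorname{sp}(\hat a)$ such that*
$$\Psi[\tau_{x,y}(a)]=[\tau_{\theta(x),\theta(y)}(\hat a)]\qquad(x\le y\text{ in }K). \tag{4}$$

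Let $M(a)=\{[b]:b\trianglelefteq a\}$, ordered by $\preceq$. By (3), differentiation identifies $M(a)$ with the lattice of elements of $L^\infty[k_-,k_+]$ that take values in $[0,1]$ and are constant on each gap. Its complementary pairs $(u,v)$ are those with $u'=1_E$ and $v'=1-1_E$. Call the pair a *cut* if $\{u,v\}=\{\tau_{k_-,c},\tau_{c,k_+}\}$ for some $c\in K$.

We claim that a complementary pair is a cut if and only if the following holds, both as stated and with $u,v$ interchanged:

> (∗) For every nonconstant $f\preceq u$ there are a nonconstant $j\trianglelefteq f$ and some $g\preceq\mathrm{id}$ such that $j\trianglelefteq g$ and $v\trianglelefteq g$.

Suppose $u=\tau_{k_-,c}$ and $v(x)=(x-c)_+$. A nonconstant $f\preceq u$ can be normalized so that it vanishes on $[c,k_+]$ and $f_+\ne0$ on $K$. Take $j=f_+$ and $g=v-j$. Then $g$ is 1-Lipschitz, $j=g_-$ and $v=g_+$. The interchanged statement is symmetric.

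Now suppose the pair is not a cut. Then $1_E$ is not monotone, so it has three Lebesgue points with alternating values. Since $1_E$ is constant on gaps, these points are separated by points $s<t$ of $K$. After possibly interchanging $u$ and $v$, we have $v(s)<v(t)$, and both $E_1=E\cap(k_-,s)$ and $E_2=E\cap(t,k_+)$ have positive measure.

Define $f\preceq u$ by $f'=\beta_11_{E_1}-\beta_21_{E_2}$, with $\beta_i\in(0,1]$ chosen so that $f(k_-)=f(k_+)$. Then $f$ attains its minimum at $k_\pm$ and its maximum at $s$ and $t$. Every nonconstant $j\trianglelefteq f$ therefore satisfies
$$j(k_-)=j(k_+)\ne j(s)=j(t).$$
Suppose $j$ and $v$ were monotone functions of one function $g$. After changing the signs of $g$ and $j$ if necessary, both are nondecreasing functions of $g$. Then $j(x)\le j(y)$ whenever $v(x)<v(y)$. This gives $j(k_-)\le j(t)=j(s)\le j(k_+)$, a contradiction. The claim follows.

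By Step 1 and the claim, $\Psi$ is a lattice isomorphism $M(a)\to M(\hat a)$ that preserves cuts in both directions. For $c\in K\setminus\{k_\pm\}$, the classes $\tau_{k_-,c}$ form one chain and the classes $\tau_{c,k_+}$ form another. No member of the first chain is comparable with a member of the second.

Replacing $\hat a$ by $-\hat a$ if necessary, we may assume that $\Psi$ maps the first chain onto the first chain for $\hat a$. This defines an increasing bijection $\theta$, which we extend to the endpoints. An increasing bijection between compact subsets of $\mathbb R$ is a homeomorphism. Taking complements and meets gives (4).

**Step 3.** *Let $f$ be nonconstant and 1-Lipschitz on $K$. Put $b=f(a)$, and write $\hat b=\hat f(\hat a)$. Then, up to a sign and an additive constant,*
$$\hat f\circ\theta_a=\theta_b\circ f. \tag{5}$$

Put $g=\theta_b^{-1}\circ\hat f\circ\theta_a:K\to f(K)$. Let $W=K\cap[x,y]$ with $x<y$ in $K$. By (3), a 1-Lipschitz function is constant on $W$ exactly when it lies below the complement of $\tau_{x,y}$ in $M(a)$. Applying (4) to both $a$ and $b$, we obtain, for all $s<t$ in $f(K)$,
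$$\tau_{s,t}\circ f\text{ is constant on }W\iff\tau_{s,t}\circ g\text{ is constant on }W.$$
Consequently:

> (∗∗) Either $f$ and $g$ are both constant on $W$, or $f(W)$ and $g(W)$ have the same convex hull.

Indeed, taking $s,t$ to be the endpoints of $f(K)$ shows that $f$ is constant on $W$ if and only if $g$ is. If both are nonconstant and their minima on $W$ differ, taking $s,t$ to be these minima violates the equivalence. The same applies to maxima.

If $g=f$, we are done. Otherwise let $p=f(x_0)\ne q=g(x_0)$, and consider the closed set
$$Z=\{z\in K:\{f(z),g(z)\}=\{p,q\}\}.$$
Let $x\in K$ be the largest point with $K\cap[x_0,x]\subset Z$, and suppose $x<k_+$.

If $x$ has an immediate successor $y$ in $K$, then (∗∗) for $W=\{x,y\}$ gives $y\in Z$. If it has none, take $y>x$ in $K$ so close to $x$ that $f(W)$ and $g(W)$ have disjoint convex hulls. Then (∗∗) gives $W\subset Z$. Both cases contradict the choice of $x$.

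The same argument works to the left of $x_0$, so $Z=K$. Thus $f$ takes just two values and $g$ interchanges them, and (5) holds in this case too.

**Step 4.** *Each $\theta_a$ is affine.*

Let $\lambda(b)$ be the diameter of the spectrum of any representative of $\Psi[b]$. By (4),
$$\lambda(\tau_{x,y}(a))=\theta(y)-\theta(x),\qquad \lambda(a)=\lambda(\min(a,t))+\lambda((a-t)_+)\quad(t\in K). \tag{6}$$
We first show that if $b,c$ are nonzero orthogonal positive elements and $b+c$ is not invertible, then
$$\|b\|\ge\|c\|\ \Longrightarrow\ \lambda(b+c)=\lambda(b). \tag{7}$$

Take $a=b-c$. Then $0\in K$, and we normalize $\theta(0)=0$. By (3), the function $f(x)=|x|$ lies below no member of $M(a)$ except the greatest one. The same then holds for $\hat f$ and $M(\hat a)$, so $|\hat f'|=1$ a.e.

By (5), after adjusting its sign, $\hat f\circ\theta$ is an increasing function of $|x|$. Hence $\hat f(x)=|x|$ up to a constant, and $|\theta(x)|$ is an increasing function of $|x|$. It follows that $\lambda(b+c)=\max|\theta|=\theta(\|b\|)=\lambda(b)$. This proves (7). In particular, $\lambda(b)=\lambda(c)$ when $\|b\|=\|c\|$.

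Call $a$ *rich* if $K$ has at least three points. Only rich elements need to be considered. Identify $C^*(1,a)$ with $C(K)$. Let $S_a$ be the set of nonzero positive functions in $C(K)$ that vanish on some open set with at least two points.

Let $b,c\in S_a$ have the same norm and vanish on such open sets $U,V$ respectively. Choose distinct points $x\in U$ and $y\in V$. Take positive functions $b_1,c_1$ of that same norm, supported very near $x$ and $y$. Each of the pairs $(b,b_1)$, $(b_1,c_1)$, $(c_1,c)$ is orthogonal and has a common zero. So $\lambda(b)=\lambda(c)$. Thus $\lambda(b)=\gamma(\|b\|)$ on $S_a$, for some function $\gamma:(0,\infty)\to(0,\infty)$.

Given $s,t>0$, choose orthogonal $b,c\in S_a$ with a common zero, $\|b\|=s+t$ and $\|c\|=t$. Then $t\in\operatorname{sp}(b+c)$, and (6) and (7) give
$$\gamma(s+t)=\lambda(b+c)=\lambda(\min(b,t)+c)+\lambda((b-t)_+)=\gamma(t)+\gamma(s).$$
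Since $\gamma$ is positive and additive, $\gamma(t)=\alpha_at$ for some $\alpha_a>0$.

Therefore $\theta(y)-\theta(x)=\alpha_a(y-x)$ whenever the class $\tau_{x,y}$ has a representative in $S_a$. If $K$ is finite, this covers all consecutive points $x<y$. If $K$ is infinite, fix $z\in K$ with at least two points of $K$ on each side; then it covers all pairs containing $z$. In both cases $\theta$ is affine with slope $\alpha_a$.

**Step 5.** *The slope $\alpha_a=\lambda(a)/\operatorname{diam}\operatorname{sp}(a)$ is the same for all nonscalar $a$.*

Let $a$ be rich, and let $b\in C^*(1,a)$ be self-adjoint and nonscalar. If $b$ is rich, then $S_b\subset S_a$. If it is not, then $[b]$ has a representative in $S_a$. In either case $\alpha_b=\alpha_a$.

For a projection $p\ne0,1$, let $N(p)$ be the set of positive invertible elements of $pAp$ that are not multiples of $p$. Each $x\in N(p)$ is rich, and $p\in C^*(1,x)$. If $N(p)$ and $N(1-p)$ were both empty, both corners would be one-dimensional, and $A$ would be $\mathbb C^2$ or $M_2$.

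So every nonscalar self-adjoint element is a function of a rich one. It follows that the slope is constant on the nonscalar self-adjoint elements of every $C^*(1,a)$. In particular, **nonzero orthogonal positive elements have the same slope**.

Fix a rich $a$ and any nonscalar $b$. Choose pairwise orthogonal positive norm-one elements $x_1,x_2,x_3\in C^*(1,a)$, and orthogonal positive norm-one elements $y,y_0\in C^*(1,b)$. If $x_1y=0$, then $\alpha_a=\alpha_b$.

Otherwise choose $t,\varepsilon>0$ with $t^2<\varepsilon<\|x_1y\|^2$. Put $x=x_1+tx_2$, $w=xy$, and
$$X=x(\varepsilon-ww^*)_+x,\qquad Y=y(w^*w-\varepsilon)_+y.$$
Since $w(w^*w-\varepsilon)_+=(ww^*-\varepsilon)_+w$, we have $XY=0$. Also $x_3X=0$ and $Yy_0=0$.

We have $xYx\ne0$, because $\|w\|^2\ge\|x_1y\|^2>\varepsilon$. Also $X\ne0$, because $X\ge x(\varepsilon-x^2)x$ and $t\in\operatorname{sp}(x)$. The sequence $x_3,X,Y,y_0$ now gives $\alpha_a=\alpha_b$.

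**Step 6.** *Construction of $\Phi$.*

After rescaling $\Psi$, we may assume that the common slope is $1$. For rich $a$, translate $\hat a$ so that $\theta_a=\mathrm{id}$, and call the result $\Phi(a)$. By (5),
$$\operatorname{sp}\Phi(a)=\operatorname{sp}(a),\qquad\Psi[f(a)]=[f(\Phi(a))]\quad\text{for all 1-Lipschitz }f. \tag{8}$$
These conditions determine $\Phi(a)$. The only other candidate is $k_-+k_+-\Phi(a)$, which interchanges the two chains of Step 2.

By this uniqueness, $\Phi(f(a))=f(\Phi(a))$ whenever $f$ is 1-Lipschitz and $f(a)$ is rich. In particular $\Phi(na)=n\Phi(a)$ for positive integers $n$. So this identity and (8) hold for all Lipschitz $f$. The same construction for $\Psi^{-1}$ gives the inverse of $\Phi$ on rich elements.

Now let $p\ne0,1$ be a projection. For each rich $a$ with $p=f(a)$, put $q_a=f(\Phi(a))$. Here $f$ is a continuous $\{0,1\}$-valued function on $K$, so it is Lipschitz. Thus $q_a$ is one of the two complementary projections in $\Psi[p]$. We claim that it does not depend on $a$.

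We have $q_a=q_b$ whenever both are defined and $b$ is a Lipschitz function of $a$. For large $M$, one of $(a+M)p$ and $(a+M)(1-p)$ lies in $N(p)\cup N(1-p)$, and both are Lipschitz functions of $a$.

If $N(p)$ and $N(1-p)$ are both nonempty, then $q_x=q_{x-y}=q_y$ for all $x\in N(p)$ and $y\in N(1-p)$. This proves the claim in that case.

Otherwise, say $N(p)=\emptyset$. Then $a$ is nonscalar on $1-p$, so $\Phi(a)$ is nonscalar on $1-q_a$, and $N(1-q_a)\neq\emptyset$. If $q_b=1-q_a$ for some $b$, then $N(q_a)$ is nonempty too. Apply the previous case to $\Psi^{-1}$, the projection $q_a$, and the rich elements $\Phi(a),\Phi(b)$. It gives $p=1-p$, which is absurd. The claim follows.

Define $\Phi(s+tp)=s+tq_a$ and $\Phi(s)=s$ for $s,t\in\mathbb R$. This is consistent with replacing $p$ by $1-p$. Now $\Phi$ is defined on all of $A_{sa}$, commutes with Lipschitz functions, and induces $\Psi$. The construction for $\Psi^{-1}$ gives its inverse. ∎

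Condition 1 of Theorem A excludes $M_2$. So Theorem 4.1 and Section 3 prove 1⇒4.

## 5. Type I₂ ideals

Write self-adjoint $2\times2$ matrices as $t+v\cdot\sigma$, where $t\in\mathbb R$, $v\in\mathbb R^3$ and $\sigma$ is the triple of Pauli matrices. The maximal commutative \*-subalgebras of $M_2$ are the algebras $D(L)=C^*(1,L\cdot\sigma)$, for lines $L\subset\mathbb R^3$. The Jordan automorphisms of $M_2$ are given by the action of $O(3)$ on $v$.

For $G\in GL_3(\mathbb R)$, define
$$\Phi_G(t+v\cdot\sigma)=t+\frac{|v|}{|Gv|}\,Gv\cdot\sigma\quad(v\neq0),\qquad\Phi_G(t)=t.$$
This is jointly continuous in $G$ and the matrix, and its inverse is $\Phi_{G^{-1}}$. It maps each $D(L)_{sa}$ isomorphically onto $D(GL)_{sa}$.

We also use the fact that Jordan isomorphisms preserve $\|ab-ba\|$ for self-adjoint $a,b$. Indeed, they are isometric, they preserve $xy+yx$ and $xyx$, and
$$(ab-ba)^2=a(bab)+(bab)a-ab^2a-ba^2b.$$

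*End of the proof of Theorem A.* Suppose $A$ has a type I₂ ideal. We show that conditions 2, 3 and 4 fail.

Homogeneous C\*-algebras are locally trivial [9], so $A$ has an ideal $C_0(U,M_2)$ with $U\ne\emptyset$. Each $a\in A$ acts on this ideal as a continuous function $x\mapsto a(x)\in M_2$. The element $a$ is determined by this function together with its image in $A/C_0(U,M_2)$.

Choose $0\le\beta\in C_c(U)$ equal to $1$ on a nonempty open set $U_0$, and put $G(x)=\operatorname{diag}(1+\beta(x),1,1)$. Define $\Phi(a)$ by adding to $a$ the compactly supported function
$$x\mapsto\Phi_{G(x)}(a(x))-a(x).$$
Using $G(x)^{-1}$ gives the inverse map. Both maps restrict to unital \*-homomorphisms on every member of $\mathcal C(A)$, as one checks at each $x$ and in the quotient. So $\Phi$ is a calculus isomorphism, and it induces automorphisms of $\mathcal C(A)$ and $\mathcal V(A)$.

Take a nonzero real $f\in C_c(U_0)$, and let $a_\pm=f\,(1,\pm1,0)\cdot\sigma$. The commutator of $v\cdot\sigma$ and $w\cdot\sigma$ has norm $2|v\times w|$. So $\Phi$ multiplies the norm of the commutator of $a_+$ and $a_-$ by $4/5$.

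If $[\Phi(a)]=[\alpha J(a)]$ for all $a$, with $J$ Jordan, then comparing spectra gives $\alpha=1$. Then $\Phi$ would preserve commutator norms. Hence 2 and 4 fail.

Finally, suppose a Jordan automorphism $J$ induces the same map on $\mathcal C(A)$ as $\Phi$. Then $[J(a)]=[\Phi(a)]$ for all $a$. This is immediate if $A\cong M_2$, and otherwise follows from the uniqueness in (H). Hence 3 fails too. ∎

*Proof of Theorem B.* Let $\omega_1$ be the first uncountable ordinal. Put
$$Z=[0,\omega_1]\times[-1,1],\qquad X=[0,\omega_1)\times[-1,1],\qquad z_0=(\omega_1,0).$$
Let $L_\vartheta=\mathbb R(\cos\vartheta,\sin\vartheta,0)$. For $0<\vartheta\le\pi/2$, define
$$A_\vartheta=\{a\in C(Z,M_2):\ a(\omega_1,y)\in D(L_0)\text{ for }y\le0,\ \ a(\omega_1,y)\in D(L_\vartheta)\text{ for }y\ge0\}.$$
The fibres have dimension 4 on $X$, dimension 1 at $z_0$, and dimension 2 elsewhere. Since $X$ is dense, the centre is $C(Z)$.

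Given $\vartheta$ and $\vartheta'$, choose $G\in GL_3(\mathbb R)$ with $GL_0=L_0$ and $GL_\vartheta=L_{\vartheta'}$. Applying $\Phi_G$ pointwise gives $\mathcal C(A_\vartheta)\cong\mathcal C(A_{\vartheta'})$ and $\mathcal V(A_\vartheta)\cong\mathcal V(A_{\vartheta'})$.

Suppose $J:A_\vartheta\to A_{\vartheta'}$ is a Jordan isomorphism. It preserves centres, so there is a homeomorphism $\varphi$ of $Z$ with $J(ca)=(c\circ\varphi)J(a)$ for $c\in C(Z)$. Every $a$ factors in $A_\vartheta$ as $ca_1$, with $c=\|a(\cdot)\|^{1/2}$. Hence $a(\varphi(z))=0$ implies $(Ja)(z)=0$, and the converse follows by considering $J^{-1}$. Thus
$$(Ja)(z)=R_z\big(a(\varphi(z))\big) \tag{9}$$
for Jordan isomorphisms $R_z$ between the fibres. Comparing dimensions gives $\varphi(X)=X$ and $\varphi(z_0)=z_0$.

Testing (9) on elements that are constant near a given point shows that $R:X\to O(3)$ is continuous. Every continuous map from $[0,\omega_1)$ to a metric space is eventually constant. Applying this to the metric space $C([-1,1],O(3))$, we see that $R|_X$ extends to a continuous map $\bar R:Z\to O(3)$. By density, (9) holds on all of $Z$ with $\bar R$ in place of $R$.

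For $y<0$, the map $\bar R_{(\omega_1,y)}^{-1}$ therefore sends $L_0$ to $L_0$ or $L_\vartheta$. For $y>0$, it sends $L_{\vartheta'}$ to $L_0$ or $L_\vartheta$. Let $y\to0$ from both sides. The orthogonal map $\bar R_{z_0}^{-1}$ then carries $\{L_0,L_{\vartheta'}\}$ onto $\{L_0,L_\vartheta\}$. It preserves the angle between the two lines, so $\vartheta=\vartheta'$. ∎

*Proof of Corollary C.* If a prime algebra has a nonzero ideal $C_0(U,M_2)$, then $U$ is a point and the algebra is $M_2$. So Theorem A applies to $A$. By Herstein's theorem [14], a Jordan isomorphism onto a prime algebra is an isomorphism or an anti-isomorphism. Finally, $B(H)$ is prime, and on self-adjoint elements its \*-automorphisms and \*-antiautomorphisms are conjugations by unitaries and antiunitaries. ∎
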